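\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\s}{\mathcal S}
\newcommand{\ep}{\varepsilon}
\newcommand{\In}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bd}{\mathbf d}
\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Fl}{Fl}
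\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Trop}{Trop}

\begin{document}
\title[Flags, lattices and $F$-polynomials]{Flags, lattices and the mutation of $F$-polynomials of $H$-based quivers with potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lin's mutation formula for $F$-polynomials of general representations of $H$-based quivers with potentials, and of its consequences for generalized cluster algebras. The Chebyshev weights in these $F$-polynomials count flags, and the flags are chains of lattices. The formula then follows from the binomial theorem and the commutation of two elementary operations on lattices. The proof applies to all mutation degrees and does not use local freeness.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Derksen, Weyman and Zelevinsky \cite{DWZ1,DWZ2} computed the $\mathbf g$-vectors and $F$-polynomials of skew-symmetric cluster algebras from representations of quivers with potentials (QPs). Their argument rests on a formula for the change of the $F$-polynomial under one mutation. Lin \cite{Lin} extended the theory to \textbf{$H$-based QPs} $(Q,\bd,\s)$, in which each vertex $i$ carries a loop $\ep_i$ with $\ep_i^{d_i}=0$. These model the generalized cluster algebras of Chekhov and Shapiro \cite{CS}, with exchange polynomials
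\[
Z_i(y)=\sum_{s=0}^{d_i}z_{i,s}y^s,\qquad z_{i,0}=z_{i,d_i}=1,\quad z_{i,s}=z_{i,d_i-s}.
\]

For $d_i\le2$, Lin defines $F_M$ by weighting each submodule of $M$ with a product of Chebyshev polynomials. We extend this definition to all degrees in Section \ref{sec:qp}. Let $B=(b_{i,j})$ be the exchange matrix of $Q$ and put $[b]_+=\max(b,0)$. For a vertex $k$ and $g\in\Z^n$, set $g'_k=-g_k$, $y_k'=y_k^{-1}$ and, for $i\ne k$,
\begin{align}
g_i'&=g_i+d_k[b_{i,k}]_+[g_k]_+-d_k[b_{k,i}]_+[-g_k]_+,\label{eq:g}\\
y_i'&=y_i\,y_k^{d_k[b_{k,i}]_+}Z_k(y_k)^{-b_{k,i}}.\label{eq:y}
\end{align}
Weights of representations are always injective weights, written $\check g$ in \cite{Lin}.

\begin{thm}[Theorems \ref{thm:general} and \ref{thm:F}]\label{thm:main}
Let $(Q,\bd,\s)$ be a $2$-acyclic $H$-based QP with finite-dimensional Jacobian algebra. A general representation $M$ of weight $g$ has a mutation $\overline M$ at $k$. It is general of weight $g'$, and
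\[
Z_k(y_k)^{-[-g_k]_+}F_M(\by,\bz)=Z_k(y'_k)^{-[-g'_k]_+}F_{\overline M}(\by',\bz).
\]
\end{thm}

\begin{thm}[Theorems \ref{thm:variables} and \ref{thm:generic}]\label{thm:app}
Suppose in addition that $(Q,\bd,\s)$ is nondegenerate. The $\mathbf g$-vector and the $F$-polynomial of each cluster variable are the weight and the $F$-polynomial of the representation obtained by mutating the corresponding negative generalized simple. The generic characters lie in the upper generalized cluster algebra and include all cluster monomials. They are linearly independent if $B$ has full rank.
\end{thm}

For locally free $H$-based QPs with $d_i\le2$, these are Theorems 1.4, 1.6, 12.12 and 1.7 of \cite{Lin}. There the formula for $F_M$ is proved by sorting Jordan blocks into four families, following each family through the mutation, and summing over torus fixed points. Generality is preserved by a separate argument, through mutation of projective presentations and $E$-invariants.

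Our proof has three parts, and it uses no result of \cite{Lin}.
\begin{enumerate}
\item The Chebyshev weight of a submodule is a weighted count of flags in it (Lemma \ref{lem:cheb}).
\item On the two sides of a mutation, these flags are chains of sublattices in two lattices $Y$ and $X$. The last step of a chain can be taken in either lattice, by the binomial theorem, and steps in different lattices commute. This turns one count into the other (Lemma \ref{lem:lattice}).
\item A general representation and its mutation can both be written down from one pair of maps (Theorem \ref{thm:general}).
\end{enumerate}

Several ingredients come from earlier work. Fixing a submodule away from $k$, and the binomial count in degree one, are from \cite[Lemma 5.2]{DWZ2}. Lin introduced the operator $\partial_{\ep_i}\s$ and the weights. Exactness properties are used to characterize mutation in \cite[Remark 6.1]{GLS}. General presentations were developed by Derksen and Fei \cite{DF}. Their mutation for ordinary QPs is due to Plamondon \cite{Pla}, with other treatments in \cite{GLFS,Fei1}, and Section \ref{sec:general} adapts these ideas. Our flag varieties are subvarieties of Spaltenstein varieties \cite{Sp}, the passage from nilpotent operators to lattices goes back to Lusztig \cite{Lu}, and the operators $w_X,w_Y$ below are Eisenbud operators \cite{Ei}. Mou \cite{Mou} factors exchange polynomials into binomials to construct scattering diagrams. Related theories are those of Labardini-Fragoso and Mou \cite{LM1,LM2} for orbifolds and of Fei \cite{Fei2} for skew-symmetrizable ordinary cluster algebras.

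Section \ref{sec:qp} fixes the definitions and rewrites the $F$-polynomial. Sections \ref{sec:rep} and \ref{sec:general} treat mutation of representations and of general presentations. Section \ref{sec:F} proves the mutation formula, and Section \ref{sec:app} applies it. The Appendix checks that our mutation agrees with Lin's whenever the latter is defined; the other sections do not depend on it.

\section{$H$-based Quivers with Potentials}\label{sec:qp}

\subsection{Jacobian algebras and mutation}
We recall the definitions of \cite{Lin}, over $\C$. Let $Q$ be a finite quiver without loops on the vertices $1,\dots,n$. Adjoin a loop $\ep_i$ at each vertex, reserving the word \emph{arrow} for the arrows $a\colon ta\to ha$ of $Q$. Paths are composed from right to left. Let $T$ be the complete path algebra of the enlarged quiver modulo the relations $\ep_i^{d_i}=0$, and let $H_i=\C[\ep_i]/(\ep_i^{d_i})$.

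A \textbf{potential} $\s\in T$ is a possibly infinite linear combination of cycles, each containing an arrow, taken up to rotation of cycles. For an arrow or loop $x$, the cyclic derivative $\partial_x$ sends a cycle $\omega$ to $\sum_{\omega=\omega'x\omega''}\omega''\omega'$. The \textbf{Jacobian algebra} $\cP$ is the quotient of $T$ by the closed ideal $J(\s)$ generated by the $\partial_a\s$ for all arrows $a$. Representations, or modules, are finite-dimensional and nilpotent. If $Q$ is $2$-acyclic, $B$ is the skew-symmetric matrix such that $Q$ has $[b_{i,j}]_+$ arrows $j\to i$.

Let $Q$ be $2$-acyclic and let $k$ be a vertex. Write $a$ for the arrows into $k$ and $b$ for the arrows out of $k$. The \textbf{premutation} replaces them by reversed arrows $a^\star,b^\star$ and adds arrows $[b\ep_k^la]\colon ta\to hb$ for $0\le l<d_k$. Its potential is
\[
\widetilde\s=[\s]+\sum_{a,b,l}[b\ep_k^la]\,a^\star\ep_k^{d_k-1-l}b^\star ,
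\]
where $[\s]$ is $\s$ with every passage $b\ep_k^la$ through $k$ bracketed. Its Jacobian algebra is denoted by $\widetilde\cP$.

A \textbf{right-equivalence} is an isomorphism of the algebras $T$ that fixes every $H_i$ and matches the potentials. We call $(Q',\bd,\s')$ a \textbf{mutation at $k$} if the premutation is right-equivalent to $Q'$ with additional pairs of opposite arrows $u_j,v_j$ and potential $\s'+\sum u_jv_j$. An $H$-based QP is \textbf{nondegenerate} if every finite sequence of mutations can be performed with all quivers $2$-acyclic. Counting arrows shows that the exchange matrices then change by
\begin{equation}\label{eq:B}
b'_{i,j}=\begin{cases}-b_{i,j}&k\in\{i,j\},\\ b_{i,j}+d_k([b_{i,k}]_+[b_{k,j}]_+-[-b_{i,k}]_+[-b_{k,j}]_+)&\text{otherwise.}\end{cases}
\end{equation}
We will not need to know that mutation of QPs is unique or involutive.

\subsection{Flags and $F$-polynomials}
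For a constructible function $h$ on a complex variety, write $\int h=\sum_c c\,\chi(h^{-1}(c))$, where $\chi$ is the Euler characteristic. The integrals of $h$ over the fibres of a morphism form a constructible function, whose integral is $\int h$ \cite[Section 4.1]{Di}. We also use that $\chi$ is unchanged on passing to the fixed points of a torus action.

Put $w_i=\partial_{\ep_i}\s$, computed from an expansion of $\s$ in paths. The identity $\sum_x(x\,\partial_x\s-\partial_x\s\,x)=0$, summed over all arrows and loops, shows that $w_i$ commutes with $\ep_i$ in $\cP$. Factor $Z_i(y)=\prod_{j=1}^{d_i}(1+q_{i,j}y)$ over an algebraic closure of $\mathbb Q(\bz)$, and put $\tau_{i,j}=q_{i,j}y_i$.

\begin{defn}\label{def:F}
A \textbf{flag} of a module $N$ at $i$ is a chain of subspaces
\[
0=U_0\subseteq U_1\subseteq\dots\subseteq U_{d_i}=N_i,\qquad \ep_iU_j\subseteq U_{j-1},\quad w_iU_j\subseteq U_j .
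\]
Its \textbf{monomial} is $\prod_j\tau_{i,j}^{\dim U_j/U_{j-1}}$. Let $\Fl(M)$ be the projective variety of submodules $N\subseteq M$ equipped with a flag at every vertex. The \textbf{$F$-polynomial} $F_M$ is the integral over $\Fl(M)$ of the product of the $n$ monomials.
\end{defn}

Let $f_0=1$, $f_1=z$ and $f_l=zf_{l-1}-f_{l-2}$ be the Chebyshev polynomials.

\begin{lem}\label{lem:cheb}
The integral of the monomial over all flags of $N$ at $i$ is symmetric in the $\tau_{i,j}$. It equals $y_i^{\dim N_i}$ if $d_i=1$. If $d_i=2$, it equals $y_i^{\dim N_i}\prod_l f_l(z_{i,1})$, where $l$ runs over the sizes of the Jordan blocks of $w_i$ on $\ker N(\ep_i)/\Img N(\ep_i)$.
\end{lem}

\begin{proof}
Omit the index $i$ and regard the $\tau_j$ as indeterminates. The case $d=1$ is clear. For $d=2$, a flag is a $w$-invariant subspace of $\ker\ep/\Img\ep$. Let a torus rescale the Jordan blocks separately. The fixed points are the direct sums of invariant subspaces of the blocks, and a block of size $l$ has exactly one invariant subspace of each dimension $0,\dots,l$. The integral is therefore
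\begin{equation}\label{eq:two}
(\tau_1\tau_2)^{\rk\ep}\prod_l(\tau_1^l+\tau_1^{l-1}\tau_2+\dots+\tau_2^l).
\end{equation}
When $\tau_1\tau_2=y^2$ and $\tau_1+\tau_2=zy$, the factor indexed by $l$ is $y^lf_l(z)$, as it satisfies the same recursion. For arbitrary $d$, fix all members of the flag except $U_j$. Applying \eqref{eq:two} to $U_{j+1}/U_{j-1}$ gives symmetry in $\tau_j$ and $\tau_{j+1}$.
\end{proof}

Thus $F_M\in\Z[\by,\bz]$, and $F_M=1$ at $\by=0$. When all $d_i\le2$, the lemma says that $F_M$ is the polynomial of \cite[Definition 1.5]{Lin}.

\begin{lem}\label{lem:req}
Flags do not depend on the expansion of $\s$. The Jacobian algebra of a mutation at $k$ is isomorphic to $\widetilde\cP$, by an isomorphism that fixes every $H_i$ and preserves flags.
\end{lem}

\begin{proof}
Work in the complete path algebra before imposing $\ep_i^{d_i}=0$. Two expansions differ, up to rotation, by a sum $\sum_i\ep_i^{d_i}\omega_i$. In $T$ this leaves the $\partial_a\s$ unchanged and adds $\sum_{r+s=d_i-1}\ep_i^r\omega_i\ep_i^s$ to $w_i$. Every summand preserves each $U_j$. Indeed, if $s\ge j$ then $\ep_i^sU_j=0$, and if $s<j$ then $\ep_i^rN_i\subseteq U_{s+1}\subseteq U_j$.

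Lift a right-equivalence $\varphi$ so that it fixes the loops. By the cyclic chain rule,
\[
\partial_x\varphi(\s)=\sum_{x'}\ \sum_{\varphi(x')\ni\,\omega'x\omega''}\omega''\varphi(\partial_{x'}\s)\,\omega' .
\]
Here $x'$ runs over arrows and loops, and the inner sum runs over the occurrences of $x$ in $\varphi(x')$, with their coefficients. Hence $\partial_a\varphi(\s)$ and $\partial_{\ep_i}\varphi(\s)-\varphi(w_i)$ lie in $\varphi(J(\s))$. The same applies to $\varphi^{-1}$, so $\varphi$ identifies the Jacobian algebras and the flags. Finally, the term $\sum u_jv_j$ kills the arrows $u_j,v_j$ and does not affect the $w_i$.
\end{proof}

It is therefore enough to compare $\cP$ with $\widetilde\cP$.

\section{Mutation of Representations}\label{sec:rep}

In Sections \ref{sec:rep}--\ref{sec:F} we fix $k$ and abbreviate $d=d_k$, $\ep=\ep_k$, $H=H_k$. The algebra $H$ is self-injective, so free $H$-modules are injective. For vector spaces $L=(L_i)_{i\ne k}$, put
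\[
L_\In=\bigoplus_aH\otimes L_{ta},\qquad L_\out=\bigoplus_bH\otimes L_{hb}.
\]
Consider the following matrices, which are polynomials in $\ep$ of degree less than $d$:
\[
\kappa=\sum_{l<d}\ep^l\big([b\ep^{d-1-l}a]\big)_{b,a},\qquad
\gamma=\sum_{l<d}\ep^l\gamma_l,\quad \gamma_l=\big(\partial_{[b\ep^la]}[\s]\big)_{a,b}.
\]
Let $\Gamma$ be the complete algebra generated by the $H_i$ with $i\ne k$, the arrows $x$ of $Q$ not incident to $k$, and the arrows $[b\ep^la]$, subject to $\partial_x[\s]=0$ and $\kappa\gamma\equiv0$, $\gamma\kappa\equiv0\pmod{\ep^d}$. A $\Gamma$-module $L$ has $H$-linear maps $\kappa\colon L_\In\to L_\out$ and $\gamma\colon L_\out\to L_\In$.

Let $\cC(\kappa,\gamma)$ be the category of tuples $(L,M_k,\alpha,\beta)$, where $L$ is a $\Gamma$-module, $M_k$ is an $H$-module, and the $H$-linear maps satisfy
\[
L_\In\xrightarrow{\ \alpha\ }M_k\xrightarrow{\ \beta\ }L_\out,\qquad \beta\alpha=\kappa,\quad\alpha\gamma=0,\quad\gamma\beta=0 .
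\]
Exchanging ``in'' and ``out'', we define $\cC(-\gamma,\kappa)$ in the same way. Its objects satisfy
\[
L_\out\xrightarrow{\ \overline\alpha\ }\overline M_k\xrightarrow{\ \overline\beta\ }L_\In,\qquad \overline\beta\overline\alpha=-\gamma,\quad\overline\alpha\kappa=0,\quad\kappa\overline\beta=0 .
\]

\begin{lem}\label{lem:cat}
The categories of $\cP$-modules and $\widetilde\cP$-modules are $\cC(\kappa,\gamma)$ and $\cC(-\gamma,\kappa)$. In both, $w_i$ acts on $L$ as $\partial_{\ep_i}[\s]$ for $i\ne k$. Regard $\beta(m)$ and $\overline\beta(m)$ as polynomials in $\ep$ of degree less than $d$, and multiply without truncating. Then
\begin{equation}\label{eq:w}
w_km=\alpha\big(\ep^{-d}\gamma\beta(m)\big)\quad(m\in M_k),\qquad
w_km=\overline\alpha\big(\ep^{-d}\kappa\overline\beta(m)\big)\quad(m\in\overline M_k).
\end{equation}
\end{lem}

\begin{proof}
Giving the action of the arrows at $k$ is the same as giving the $H$-linear maps
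\[
\alpha(\ep^l\otimes x)=\ep^lax\quad(x\in M_{ta}),\qquad \beta(m)=\Big(\sum_{l<d}\ep^l\otimes b\ep^{d-1-l}m\Big)_b .
\]
The equation $\beta\alpha=\kappa$ says that $[b\ep^la]$ acts as $b\ep^la$. For $x\in M_{hb}$ we have $\alpha\gamma(1\otimes x)=(\partial_b\s)x$. Without truncation,
\[
\gamma\beta(m)=\sum_{s<d}\ep^s\otimes\big((\partial_a\s)\ep^{d-1-s}m\big)_a+\ep^d\sum_{r,s\ge0}\ep^r\otimes\gamma_{r+s+1}(b\ep^sm)_b .
\]
So the relations $\partial_b\s$ and $\partial_a\s$ say that $\alpha\gamma=0$ and $\gamma\beta=0$ over $H$. They force $\kappa\gamma=0$ and $\gamma\kappa=0$ over $H$, and the remaining relations are the $\partial_x[\s]$. Applying $\alpha$ to the last sum gives $(\partial_\ep\s)m$, which is \eqref{eq:w}.

The same computation applies to $\widetilde\s$, whose matrix $\gamma$ is $\kappa$. The additional relations $\partial_{[b\ep^la]}\widetilde\s$ say that $\overline\beta\overline\alpha=-\gamma$. The terms added to $[\s]$ contain no $\ep_i$ with $i\neq k$. Finally, nilpotency can be tested on $L$, since the entries of $\kappa$ and $\gamma$ lie in the ideal generated by the arrows.
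\end{proof}

\begin{defn}\label{def:mut}
Let $M$ be a $\cP$-module and $\overline M$ a $\widetilde\cP$-module with the same $\Gamma$-module $L$. We call $\overline M$ a \textbf{mutation of $M$ of type $(p,p')$} if
\[
\ker\overline\alpha=\Img\beta,\qquad\Img\overline\beta=\ker\alpha,\qquad\ker\beta\cong H^p,\qquad\ker\overline\beta\cong H^{p'} .
\]
\end{defn}

The definition is symmetric in $M$ and $\overline M$.

\begin{lem}\label{lem:unique}
A mutation of type $(p,p')$ is determined up to isomorphism by $M$ and $p'$.
\end{lem}

\begin{proof}
Split off $\ker\overline\beta$. Then $\overline M_k=\ker\alpha\oplus H^{p'}$, the map $\overline\beta$ is the projection, and $\overline\alpha=(-\gamma,\phi)$, where $\phi$ induces an embedding of $\ker\gamma/\Img\beta$ in $H^{p'}$. By uniqueness of injective hulls, two such embeddings differ by an automorphism of $H^{p'}$. So we may assume that two choices $\phi_1,\phi_2$ agree on $\ker\gamma$. By injectivity, $\phi_1-\phi_2=\psi\gamma$ for some $\psi\colon\ker\alpha\to H^{p'}$. The map $(x,v)\mapsto(x,v+\psi x)$ is then an isomorphism between the two mutations.
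\end{proof}

\section{General Presentations}\label{sec:general}

Assume in this section that $\cP$ is finite-dimensional. Let $I_i$ be the injective module representing $M\mapsto M_i^*$, and put $I(u)=\bigoplus I_i^{u_i}$. The \textbf{weight} of a presentation $I(u)\to I(v)$ is $v-u$. A \textbf{general representation of weight $g$} is the kernel of a general element of $\Hom(I([-g]_+),I([g]_+))$.

Consider two families of modules, each parametrized by an irreducible variety. They \textbf{agree generically} if the same properties of isomorphism classes hold on dense open subsets of the two varieties. By Chevalley's theorem, this is the case if one family is, point by point, the pull-back of the other along a dominant rational map. A family is \textbf{general of weight $g$} if it agrees generically with the family of kernels above.

For example, the kernels of all maps $I(u)\to I(v)$ form a general family of weight $v-u$. Indeed, a common summand $I$ is cancelled by the dominant rational map
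\begin{equation}\label{eq:schur}
\Hom(I'\oplus I,I''\oplus I)\dashrightarrow\Hom(I',I''),\qquad
\begin{pmatrix}f_{11}&f_{12}\\f_{21}&f_{22}\end{pmatrix}\mapsto f_{11}-f_{12}f_{22}^{-1}f_{21},
\end{equation}
which preserves kernels up to isomorphism.

\begin{thm}\label{thm:general}
The algebra $\widetilde\cP$ is finite-dimensional. For every $g\in\Z^n$ there are families $M$ and $\overline M$ over the same affine space, general of weights $g$ and $g'$, such that at every point $\overline M$ is a mutation of $M$ of type $([-g_k]_+,[g_k]_+)$.
\end{thm}

\begin{proof}
\textbf{Step 1: injectives.} The restriction functor $M\mapsto L$ on $\cC(\kappa,\gamma)$ has the right adjoint $RL=(L,\ker\gamma,\kappa,\text{inclusion})$ and the left adjoint $L\mapsto(L,\coker\gamma,\text{projection},\kappa)$. Let $\widetilde R$ be the right adjoint for $\cC(-\gamma,\kappa)$. Both $R$ and $\widetilde R$ are fully faithful, since restriction undoes them.

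For $i\ne k$, let $J_i$ be the restriction of $I_i$. By the left adjunction, $J_i$ represents $L\mapsto L_i^*$. This bounds the dimensions of the finite-dimensional nilpotent quotients of $\Gamma$, so $\Gamma$ is finite-dimensional. Since $\overline\beta\overline\alpha=-\gamma$, the algebra $(1-e_k)\widetilde\cP(1-e_k)$ is a quotient of $\Gamma$. Every other path is a power of $\ep$, or is obtained from a path in this algebra by attaching $\ep^rb^\star$ on the left, $a^\star\ep^s$ on the right, or both. So $\widetilde\cP$ is finite-dimensional. By the right adjunctions, $I_i=RJ_i$ and $\widetilde I_i=\widetilde RJ_i$.

\textbf{Step 2: the two families.} Suppose that $g_k\ge0$. Put $E=H^{g_k}$ and
\[
J_+=\bigoplus_{i\ne k}J_i^{[-g_i]_+},\qquad J_-=\bigoplus_{i\ne k}J_i^{[g_i]_+},\qquad J=\bigoplus_bJ_{hb}^{dg_k}.
\]
Since $\Hom_H(-,H)\cong(-)^*$, the modules $I_k^{g_k}$, $\widetilde I_k^{g_k}$ and $J$ represent the functors $\Hom_H(M_k,E)$, $\Hom_H(\overline M_k,E)$ and $\Hom_H(L_\out,E)$. Composition with $\overline\alpha$ defines a map $\iota\colon\widetilde I_k^{g_k}\to\widetilde RJ$. Our parameter space is
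\[
W=\Hom_\Gamma(J_+,J_-)\times\Hom_H((J_+)_\out,E)=\Hom_\Gamma(J_+,J_-\oplus J).
\]
A point $(f,\phi)\in W$ gives two presentations, of weights $g$ and $g'$:
\begin{equation}\label{eq:pres}
RJ_+\xrightarrow{\ \binom f\phi\ }RJ_-\oplus I_k^{g_k},\qquad
\widetilde RJ_+\oplus\widetilde I_k^{g_k}\xrightarrow{\ \left(\begin{smallmatrix}f&0\\ \phi&-\iota\end{smallmatrix}\right)\ }\widetilde RJ_-\oplus\widetilde RJ .
\end{equation}
In the first one, $\phi$ is restricted to $(RJ_+)_k=\ker\gamma$.

Let $L$ be the largest submodule of $J_+$ with $f(L)=0$ and $\phi\kappa(L_\In)=0$. Define modules $M$ and $\overline M$ over this $L$ by
\begin{align*}
M_k&=L_\out\cap\ker\gamma\cap\ker\phi,&\alpha&=\kappa,&\beta&=\text{inclusion},\\
\overline M_k&=(L_\In\cap\ker\kappa)\oplus E,&\overline\alpha&=(-\gamma,\phi),&\overline\beta&=\text{projection}.
\end{align*}
By inspection they lie in $\cC(\kappa,\gamma)$ and $\cC(-\gamma,\kappa)$, and $\overline M$ is a mutation of $M$ of type $(0,g_k)$.

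We check that they are the kernels in \eqref{eq:pres}. A map from a module $N$ to the first kernel is a $\Gamma$-map $h$ to $J_+$ with $fh=0$ and $\phi h\beta_N=0$. Then $\phi\kappa h=\phi h\beta_N\alpha_N=0$, so $h$ lands in $L$, and $(h,h\beta_N)$ is a map $N\to M$. A map from $N$ to the second kernel is a $\Gamma$-map $h$ to $J_+$ together with $\psi\colon N_k\to E$, such that $fh=0$ and $\phi h=\psi\overline\alpha_N$. Then $\phi\kappa h=\psi\overline\alpha_N\kappa=0$, so $h$ lands in $L$, and $(h,(h\overline\beta_N,\psi))$ is a map $N\to\overline M$. In both cases every map to $M$ or $\overline M$ arises uniquely in this way.

\textbf{Step 3: generality.} Every map $(RJ_+)_k\to E$ extends to $(J_+)_\out$, since $E$ is injective. So every presentation $RJ_+\to RJ_-\oplus I_k^{g_k}$ occurs in \eqref{eq:pres}, and $M$ is general.

For the projective $\widetilde\cP$-module at a vertex $i\ne k$, the map $\overline\alpha$ is onto. Hence $\iota$ is injective at $i$, and $\ker\iota$ is supported at $k$. Let $I=\widetilde R(J_-\oplus J)$. Every map $\widetilde I_k^{g_k}\to I$ kills $\ker\iota$, by adjunction. As $I$ is injective, the map equals $-s\iota$ for some $s\colon\widetilde RJ\to I$. A general $s$ is the restriction of an automorphism of $I$, because automorphisms are dense among endomorphisms. The first column of the second presentation is an arbitrary map $\widetilde RJ_+\to I$. Composing with automorphisms therefore gives a dominant morphism
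\[
\operatorname{Aut}(I)\times W\longrightarrow\Hom(\widetilde RJ_+\oplus\widetilde I_k^{g_k},I)
\]
that preserves kernels. By \eqref{eq:schur}, $\overline M$ is general of weight $g'$.

\textbf{Step 4: $g_k<0$.} Apply Steps 2 and 3 to $\cC(-\gamma,\kappa)$ and the weight $g'$, which has $g_k'>0$. The other category is now $\cC(-\kappa,-\gamma)$. Negating $\alpha$ identifies it with $\cC(\kappa,\gamma)$ and does not affect Definition \ref{def:mut}. The resulting weight has entries $g_i'+d[b_{k,i}]_+g_k'=g_i$ for $i\ne k$, so it is $g$.
\end{proof}

\section{Mutation of $F$-polynomials}\label{sec:F}

\subsection{Chains of lattices}
Let $\mathcal O=\C[[\ep]]$. A \textbf{pair of level $\ell$} consists of free $\mathcal O$-modules $X,Y$ of finite rank and maps $\kappa\colon X\to Y$, $\gamma\colon Y\to X$ such that $\kappa\gamma$ and $\gamma\kappa$ are divisible by $\ep^\ell$. For a pair of level $d$, put $w_Y=\ep^{-d}\kappa\gamma$ and $w_X=\ep^{-d}\gamma\kappa$. Let $\Phi_Y(\tau_1,\dots,\tau_d)$ be the integral of $\prod_j\tau_j^{\dim U_j/U_{j-1}}$ over the chains
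\begin{equation}\label{eq:chain}
0=U_0\subseteq\dots\subseteq U_d\subseteq Y/\ep^dY,\qquad \ep U_j\subseteq U_{j-1},\quad w_YU_j\subseteq U_j,\quad\Img\kappa\subseteq U_d\subseteq\ker\gamma,
\end{equation}
where the maps are reduced modulo $\ep^d$. Define $\Phi_X$ by exchanging $(Y,\gamma)$ and $(X,\kappa)$.

\begin{lem}\label{lem:lattice}
For every pair of level $d$,
\[
\frac{\Phi_Y(\tau_1,\dots,\tau_d)}{\prod_j(1+\tau_j)^{\rk Y}}=\frac{\Phi_X(\tau_d^{-1},\dots,\tau_1^{-1})}{\prod_j(1+\tau_j^{-1})^{\rk X}} .
\]
\end{lem}

\begin{proof}
Given a pair of level $\ell\ge1$, a \emph{step} $\sY_j$ is the choice of a lattice $\ep Y\subseteq Y'\subseteq Y$ for which $(X,Y',\kappa,\gamma/\ep)$ is a pair of level $\ell-1$. Explicitly,
\begin{equation}\label{eq:step}
\kappa X\subseteq Y',\qquad\gamma Y'\subseteq\ep X,\qquad\kappa\gamma Y'\subseteq\ep^\ell Y'.
\end{equation}
The step has \emph{value} $\tau_j^{\dim Y'/\ep Y}(1+\tau_j)^{-\rk Y}$. A step $\sX_j$ is defined symmetrically. It produces $(X',Y,\kappa/\ep,\gamma)$, and its value is computed with $\tau_j^{-1}$. The ways of performing a word in these steps, from left to right, form a projective variety. We write $\langle\text{word}\rangle$ for the integral over it of the product of the values.

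\emph{The two sides are $\langle\sY_1\cdots\sY_d\rangle$ and $\langle\sX_d\cdots\sX_1\rangle$.} Performing $\sY_1\cdots\sY_d$ means choosing $Y=Y_0\supseteq\dots\supseteq Y_d$ with $\ep Y_{j-1}\subseteq Y_j$ and
\[
\kappa X\subseteq Y_j,\qquad\gamma Y_j\subseteq\ep^jX,\qquad w_YY_j\subseteq Y_j .
\]
The first two conditions for $j=d$ imply them for all $j$, because $\ep^{d-j}Y_j\subseteq Y_d\subseteq Y_j$. Setting $U_j=\ep^{d-j}Y_j/\ep^dY$ gives a bijection with the chains \eqref{eq:chain}. It is onto because $\ep^jU_j=0$ in any such chain. Moreover $U_j/U_{j-1}\cong Y_j/\ep Y_{j-1}$. The other side is symmetric.

\emph{At level one, $\langle\sY_j\rangle=\langle\sX_j\rangle$.} Let $r$ and $s$ be the ranks of $\kappa$ and $\gamma$ modulo $\ep$. The last condition in \eqref{eq:step} follows from the first two. So $Y'/\ep Y$ is any subspace between $\Img\kappa$ and $\ker\gamma$. Euler characteristics of Grassmannians are binomial coefficients, and therefore
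\[
\langle\sY_j\rangle=\tau_j^r(1+\tau_j)^{-r-s}=\tau_j^{-s}(1+\tau_j^{-1})^{-r-s}=\langle\sX_j\rangle .
\]

\emph{At level $\ell\ge2$, the steps $\sY_i$ and $\sX_j$ commute.} In either order, we choose $\ep X\subseteq X'\subseteq X$ and $\ep Y\subseteq Y'\subseteq Y$ with
\[
\kappa X'\subseteq\ep Y',\qquad\gamma Y'\subseteq\ep X',\qquad\kappa\gamma Y'\subseteq\ep^\ell Y',\qquad\gamma\kappa X'\subseteq\ep^\ell X' .
\]
The other conditions follow from the first two. For instance, $\ep\kappa X\subseteq\kappa X'\subseteq\ep Y'$ gives $\kappa X\subseteq Y'$. Both orders have the same value and produce $(X',Y',\kappa/\ep,\gamma/\ep)$.

Now change the last step, move it to the front, and use induction on $d$:
\[
\langle\sY_1\cdots\sY_d\rangle=\langle\sY_1\cdots\sY_{d-1}\sX_d\rangle=\langle\sX_d\sY_1\cdots\sY_{d-1}\rangle=\langle\sX_d\sX_{d-1}\cdots\sX_1\rangle.\qedhere
\]
\end{proof}

\subsection{The mutation formula}
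The next statement needs neither generality nor finite-dimensionality of $\cP$.

\begin{thm}\label{thm:F}
If $\overline M$ is a mutation of $M$ of type $(p,p')$, then
\[
Z_k(y_k)^{-p}F_M(\by,\bz)=Z_k(y_k')^{-p'}F_{\overline M}(\by',\bz).
\]
\end{thm}

\begin{proof}
By Lemma \ref{lem:cat}, both $\Fl(M)$ and $\Fl(\overline M)$ map to the variety of $\Gamma$-submodules $N\subseteq L$ with flags at all $i\ne k$. We compare the fibres over one point. They consist of the chains $0=U_0\subseteq\dots\subseteq U_d$ in $M_k$, respectively $\overline M_k$, with $\ep U_j\subseteq U_{j-1}$, $w_kU_j\subseteq U_j$ and
\[
\alpha(N_\In)\subseteq U_d\subseteq\beta^{-1}(N_\out),\qquad\text{respectively}\qquad\overline\alpha(N_\out)\subseteq U_d\subseteq\overline\beta^{-1}(N_\In).
\]

Choose retractions $\rho\colon M_k\to\ker\beta=H^p$ and $\overline\rho\colon\overline M_k\to\ker\overline\beta=H^{p'}$. Then $(\beta,\rho)$ identifies $M_k$ with $\Img\beta\oplus H^p$, and similarly for $\overline M_k$. Put
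\[
X=\bigoplus_a(\mathcal O\otimes N_{ta})\oplus\mathcal O^{p'},\quad Y=\bigoplus_b(\mathcal O\otimes N_{hb})\oplus\mathcal O^p,\qquad
\kappa'=\begin{pmatrix}\kappa&0\\ \lambda&0\end{pmatrix},\quad\gamma'=\begin{pmatrix}-\gamma&0\\ \overline\lambda&0\end{pmatrix},
\]
where $\lambda$ and $\overline\lambda$ are $\mathcal O$-linear lifts of $\rho\alpha|_{N_\In}$ and $\overline\rho\,\overline\alpha|_{N_\out}$. Modulo $\ep^d$, the first columns of $\kappa'$ and $\gamma'$ are $(\beta,\rho)\alpha$ and $(\overline\beta,\overline\rho)\overline\alpha$. Since $\ker\overline\alpha=\Img\beta$, we get, modulo $\ep^d$,
\[
\Img\kappa'=(\beta,\rho)\big(\alpha(N_\In)\big),\qquad\ker\gamma'=(N_\out\cap\Img\beta)\oplus H^p=(\beta,\rho)\big(\beta^{-1}(N_\out)\big).
\]
The symmetric statements follow from $\ker\alpha=\Img\overline\beta$. In particular, $(X,Y,\kappa',\gamma')$ is a pair of level $d$.

For $m\in\beta^{-1}(N_\out)$, lift $(\beta,\rho)m$ to $Y$ using polynomials of degree less than $d$. The map $\ep^{-d}\gamma'$ sends it to an element with first component $-\ep^{-d}\gamma\beta(m)$, and $\kappa'$ kills the second component. So \eqref{eq:w} gives $w_Y(\beta,\rho)m=-(\beta,\rho)w_km$. In the same way, $w_X$ corresponds to $w_k$ on $\overline\beta^{-1}(N_\In)$. Our two fibres are therefore the varieties of chains defining $\Phi_Y$ and $\Phi_X$.

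Since $Z_k$ is reciprocal, the $q_{k,j}^{-1}$ are a permutation of the $q_{k,j}$. By the symmetry in Lemma \ref{lem:cheb}, we may compute $F_{\overline M}(\by',\bz)$ with the variables $\tau_{k,d}^{-1},\dots,\tau_{k,1}^{-1}$ at $k$. We have
\[
\rk Y=p+\sum_i[b_{i,k}]_+\dim N_i,\qquad\rk X=p'+\sum_i[b_{k,i}]_+\dim N_i ,
\]
and $Z_k(y_k')=y_k^{-d}Z_k(y_k)$ gives $Z_k(y_k)^{[b_{i,k}]_+}Z_k(y_k')^{-[b_{k,i}]_+}=y_i'/y_i$. Lemma \ref{lem:lattice} now reads
\[
Z_k(y_k)^{-p}\,\Phi_Y\prod_{i\ne k}y_i^{\dim N_i}=Z_k(y_k')^{-p'}\,\Phi_X\prod_{i\ne k}(y_i')^{\dim N_i}.
\]
Multiply by the remaining factors of the monomials at $i\ne k$. These are products of the $q_{i,j}$ and are the same on both sides. Integrating over the base finishes the proof.
\end{proof}

Theorems \ref{thm:general} and \ref{thm:F}, with Lemma \ref{lem:req}, prove Theorem \ref{thm:main}.

\section{Application to generalized cluster algebras}\label{sec:app}

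Let $(Q,\bd,\s)$ be nondegenerate with finite-dimensional Jacobian algebra. By Theorem \ref{thm:general} and Lemma \ref{lem:req}, all its iterated mutations have finite-dimensional Jacobian algebras.

For a presentation $f\colon I\to I'$, the variety $\Fl(\ker f)$ is the fibre over $f$ of a closed subvariety of $\Hom(I,I')\times\Fl(I)$. So $F_{\ker f}$ is a constructible function of $f$. Let $F_g$ be its generic value in weight $g$, and let $F'_{g'}$ be the corresponding polynomial after mutation at $k$. Theorem \ref{thm:main} gives
\begin{equation}\label{eq:Fg}
F_g(\by,\bz)=Z_k(y_k)^{-g_k}\,y_k^{d_k[g_k]_+}\,F'_{g'}(\by',\bz).
\end{equation}

\subsection{Generalized cluster algebras}
We follow \cite[Sections 2 and 3]{Nak}. Let $(\bx,\by,B)$ be a seed with $\by$ and $\bz$ in a semifield $\PP$, and put $\hat y_i=y_i\prod_jx_j^{b_{j,i}}$. Mutation at $k$ changes $B$ by \eqref{eq:B}, changes $\by$ by \eqref{eq:y} evaluated in $\PP$, and replaces $x_k$ by
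\[
x_k'=x_k^{-1}\prod_jx_j^{d_k[-b_{j,k}]_+}\,\frac{Z_k(\hat y_k)}{Z_k|_\PP(y_k)} .
\]
The $\hat y_i$ then change by \eqref{eq:y} evaluated in the ambient field \cite[Proposition 2.5]{Nak}. Substituting $x'_k$ and \eqref{eq:g} gives
\begin{equation}\label{eq:mono}
(\bx')^{g'}=\bx^g\Big(\frac{Z_k(\hat y_k)}{Z_k|_\PP(y_k)}\Big)^{-g_k}\Big(\frac{\hat y_k}{y_k}\Big)^{d_k[g_k]_+}.
\end{equation}

Let $x_{l;t}$ be the $l$-th variable of the seed $t$, and let $t_0$ be the initial seed. Take principal coefficients at $t_0$, so that $\PP=\Trop(\by,\bz)$. The \textbf{$F$-polynomial} $F_{l;t}$ is $x_{l;t}$ at $\bx=1$. The \textbf{$\mathbf g$-vector} $\mathbf g_{l;t}$ is the degree of $x_{l;t}$ for the grading with $\deg x_i=\mathbf e_i$ and $\deg\hat y_i=\deg z_{i,s}=0$.

\subsection{Interpretation of $\mathbf g$-vectors and $F$-polynomials}
Attach $2$-acyclic $H$-based QPs to the seeds on the path from $t_0$ to $t$, with $(Q,\bd,\s)$ at $t_0$, so that one of any two neighbours is a mutation of the other. At $t$, take the zero module with weight $\mathbf e_l$. This is the negative generalized simple $E_l^-$ of \cite{Lin}, and it is general. Mutate it back to $t_0$, with the types given by Theorem \ref{thm:general}. By Lemma \ref{lem:unique}, the result is a single module $M_{l;t}$, isomorphic to the general representation of some weight $g$.

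\begin{thm}\label{thm:variables}
We have $g=\mathbf g_{l;t}$ and $F_{M_{l;t}}=F_{l;t}$.
\end{thm}

\begin{proof}
The $F$-polynomial at $t$ is $1$. By \eqref{eq:Fg}, all the $F$-polynomials along the path have subtraction-free expressions, so they can be evaluated in $\PP$. Apply \eqref{eq:Fg} to $\hat\by$ in the ambient field and to $\by$ in $\PP$, and compare with \eqref{eq:mono}. This shows that $\bx^gF_g(\hat\by,\bz)/F_g|_\PP(\by,\bz)$ is unchanged along the path, as in the separation formula of \cite{FZ}. At $t$ it equals $x_{l;t}$.

With principal coefficients, the exponents of $F_g|_\PP(\by,\bz)$ are the orders of vanishing of $F_g$ along the variables. They are zero, since $F_g$ is a polynomial with constant term $1$. Hence $x_{l;t}=\bx^gF_g(\hat\by,\bz)$, which gives both assertions.
\end{proof}

\subsection{Generic character}
Now let $\PP=\Trop(\bz)$ and $\by=1$. The \textbf{upper generalized cluster algebra} $\overline{\mathcal A}(Q,\bd)$ is the intersection of the rings $\Z\PP[\bx_t^{\pm1}]$ over all seeds $t$. The \textbf{generic character} is $C_{\rm gen}(g)=\bx^gF_g(\hat\by,\bz)$.

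\begin{thm}\label{thm:generic}
The elements $C_{\rm gen}(g)$, $g\in\Z^n$, lie in $\overline{\mathcal A}(Q,\bd)$ and include all cluster monomials. If $B$ has full rank, they are distinct and linearly independent over $\Z\PP$.
\end{thm}

\begin{proof}
Here $Z_k|_\PP(y_k)=1$, and $\by=1$ in every seed. By \eqref{eq:Fg} and \eqref{eq:mono}, $C_{\rm gen}(g)=C'_{\rm gen}(g')$. As $g\mapsto g'$ is bijective, the set of generic characters is the same for every seed $t$. Computed at $t$, it lies in $\Z[\bz][\bx_t^{\pm1}]$. It contains $\bx_t^g$ for every $g\ge0$, since the general representation of such a weight is zero.

If $B$ has full rank, choose a linear form $\theta$ that is positive on all its columns. Then $C_{\rm gen}(g)$ is $\bx^g$ plus terms $\bx^h$ with $\theta(h)>\theta(g)$. In a nontrivial linear relation, take a $g$ that occurs with $\theta(g)$ minimal. The monomial $\bx^g$ cannot cancel.
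\end{proof}

\appendix
\section{Comparison with Lin's mutation}

We return to the notation of Section \ref{sec:rep}, with $\cP$ finite-dimensional. The weight of a presentation of $M$ exceeds that of the minimal one by a vector $\nu\ge0$, which counts the summands $0\to I_i$. Lin records it as a decoration $V_i=H_i^{\nu_i}$. The construction in \cite[Section 8]{Lin} takes a general $(M,V)$, a retraction $\rho\colon L_\out\to\ker\gamma$, and a section $\sigma$ of $\ker\alpha\to\ker\alpha/\Img\gamma$. It keeps $L$ and the $V_i$ with $i\ne k$, and sets
\[
\overline M_k=\frac{\ker\gamma}{\Img\beta}\oplus\Img\gamma\oplus\frac{\ker\alpha}{\Img\gamma}\oplus V_k,\qquad\overline V_k=\frac{\ker\beta}{\ker\beta\cap\Img\alpha},
\]
with $\overline\alpha=(-\rho\bmod\Img\beta,-\gamma,0,0)$ and $\overline\beta=(0,\text{inclusion},\sigma,0)$. This defines a decorated representation when $\rho$ and $\sigma$ exist and $\overline V_k$ is free. To compare it with ours, we first show that local freeness is automatic.

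\begin{pro}\label{pro:free}
If $M$ is a general representation of any weight, then $M_k$ is free over $H$.
\end{pro}

\begin{proof}
Write $M=\ker f$. By the horseshoe lemma, every first-order deformation of $M$ is the kernel of some $f+sf'$ modulo $s^2$ (compare \cite{DF}). As $f$ is general, the ranks of $f+sf'$ and of $\ep^{d-1}$ on its kernel are constant near $s=0$. The elements $\ep$ and $w=w_k$ are nilpotent. Hence $\tr\ep$, $\tr w$ and $\tr(w|\Img\ep^{d-1})$ have derivative zero along every first-order deformation.

Write $M_k$ as the sum of a free module and a module without free summands, and let $\eta$ be the projection onto the latter. Then $\eta$ commutes with $\ep$ and $\ep^{d-1}\eta=0$, so $(\ep+s\eta)^d\equiv0\pmod{s^2}$. Every $H$-linear endomorphism $h$ of $M_k$ satisfies $\tr(\eta h)=\tr h-d\,\tr(h|\Img\ep^{d-1})$.

Regard $\tr\s$ as a function of the arrow matrices and of $\ep$. Its gradients are $(\partial_a\s)_a$ and $w$. Let $\Omega$ be its Hessian at $M$, which is defined because $M$ is nilpotent. A variation $\xi$ of the arrows alone is a first-order deformation exactly when it lies in the radical of the restriction of $\Omega$ to the arrow directions. For such $\xi$, the variation $\dot w$ is $H$-linear, so $\Omega(\eta,\xi)=\tr(\eta\dot w)=0$ by the two preceding paragraphs. As $\Omega$ is symmetric, there is a variation $\xi_0$ of the arrows such that $\Omega(\eta+\xi_0,-)$ vanishes on all arrow directions. Then $\eta+\xi_0$ is a first-order deformation, and the derivative of $\tr\ep$ along it is $\tr\eta$. Therefore $\tr\eta=0$, that is, $\eta=0$.
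\end{proof}

\begin{pro}
Let $(M,V)$ be general of weight $g$. If Lin's construction is defined, it gives the mutation of Theorem \ref{thm:general}, with the decoration corresponding to the weight $g'$.
\end{pro}

\begin{proof}
Put $K=\ker\gamma/\Img\beta$, and let $\overline\nu$ be the decoration vector of our mutation. We claim that
\[
\nu_k=[g_k]_+-\dim\soc K .
\]
If $g_k\le0$, then $\nu_k=0$ and $K=0$, since $K$ embeds in $\ker\overline\beta=0$. If $g_k>0$, then $K$ is the kernel of $\beta$ for the module $RJ_+/M$. So $\dim\soc K$ is the multiplicity of $I_k$ in the injective hull of that module, and the claim follows. By symmetry, $\overline\nu_k=[-g_k]_+-\dim\soc(\ker\beta\cap\Img\alpha)$. This is the rank of $\overline V_k$ when $\overline V_k$ is free.

Lin's formulas give $\ker\overline\alpha=\Img\beta$, $\Img\overline\beta=\ker\alpha$ and $\ker\overline\beta=K\oplus V_k$. The existence of $\rho$ makes $\ker\gamma$ free. By Proposition \ref{pro:free} and Theorem \ref{thm:general}, $M_k$ and $\ker\beta$ are free. Hence so are $\Img\beta$ and $K$. By the claim, Lin's $\overline M$ is a mutation of type $([-g_k]_+,[g_k]_+)$, and Lemma \ref{lem:unique} identifies it with ours.

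Finally, let $i\ne k$ and $r\ge0$. We have $\nu_i\ge r$ exactly when the general families of weights $g$ and $g-r\mathbf e_i$ agree generically. Indeed, if $\nu_i\ge r$, then adding the summand $0\to I_i^r$ and composing with automorphisms of the target is a dominant map that preserves kernels. The converse holds by minimality. Since $(g-r\mathbf e_i)'=g'-r\mathbf e_i$, Theorem \ref{thm:general} and Lemma \ref{lem:unique} show that this condition is invariant under mutation. So $\overline\nu_i=\nu_i$.
\end{proof}

\begin{rmk}
The retraction $\rho$ need not exist, which is one reason for using Definition \ref{def:mut}. Take the triangle $1\xrightarrow{a}k\xrightarrow{b}2\xrightarrow{c}1$ with $d_k=2$, $d_1=d_2=1$ and the degenerate potential $\s=cb\ep a+\frac12(cba)^2$. For $\omega=acb$, the relations give $\ep\omega=\omega\ep=-\omega^2$. So $\omega^3=0$ and $\cP$ is finite-dimensional. Since $e_1\cP e_k=cbH$, the general representation of weight $\mathbf e_k-\mathbf e_1$ is the two-dimensional one on which only $c$ acts nontrivially. Its map $\gamma$ is multiplication by $\ep$ on $H$, whose kernel is not a direct summand. Theorem \ref{thm:main} still applies to it.
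\end{rmk}

\begin{thebibliography}{99}
\bibitem{CS} L. Chekhov and M. Shapiro, \emph{Teichm\"uller spaces of Riemann surfaces with orbifold points of arbitrary order and cluster variables}, Int. Math. Res. Not. (2014), no. 10, 2746--2772.
\bibitem{DF} H. Derksen and J. Fei, \emph{General presentations of algebras}, Adv. Math. \textbf{278} (2015), 210--237.
\bibitem{DWZ1} H. Derksen, J. Weyman and A. Zelevinsky, \emph{Quivers with potentials and their representations I: Mutations}, Selecta Math. \textbf{14} (2008), 59--119.
\bibitem{DWZ2} H. Derksen, J. Weyman and A. Zelevinsky, \emph{Quivers with potentials and their representations II: Applications to cluster algebras}, J. Amer. Math. Soc. \textbf{23} (2010), 749--790.
\bibitem{Di} A. Dimca, \emph{Sheaves in topology}, Universitext, Springer, 2004.
\bibitem{Ei} D. Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. \textbf{260} (1980), 35--64.
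\bibitem{Fei1} J. Fei, \emph{Crystal structure of upper cluster algebras}, arXiv:2309.08326.
\bibitem{Fei2} J. Fei, \emph{Ramified quivers with potentials, monodromy characters, and cluster bases I}, arXiv:2610.09868.
\bibitem{FZ} S. Fomin and A. Zelevinsky, \emph{Cluster algebras IV: Coefficients}, Compos. Math. \textbf{143} (2007), 112--164.
\bibitem{GLFS} C. Geiss, D. Labardini-Fragoso and J. Schr\"oer, \emph{Generic Caldero--Chapoton functions with coefficients and applications to surface cluster algebras}, arXiv:2007.05483.
\bibitem{GLS} C. Geiss, B. Leclerc and J. Schr\"oer, \emph{Generic bases for cluster algebras and the Chamber Ansatz}, J. Amer. Math. Soc. \textbf{25} (2012), 21--76.
\bibitem{LM1} D. Labardini-Fragoso and L. Mou, \emph{Gentle algebras arising from surfaces with orbifold points of order 3, Part I: Scattering diagrams}, Algebr. Represent. Theory \textbf{27} (2024).
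\bibitem{LM2} D. Labardini-Fragoso and L. Mou, \emph{Gentle algebras arising from surfaces with orbifold points, Part II: Locally free Caldero--Chapoton functions}, arXiv:2309.16061.
\bibitem{Lin} X. Lin, \emph{$H$-based quivers with potentials and their representations}, arXiv:2509.19782.
\bibitem{Lu} G. Lusztig, \emph{Green polynomials and singularities of unipotent classes}, Adv. Math. \textbf{42} (1981), 169--178.
\bibitem{Mou} L. Mou, \emph{Scattering diagrams for generalized cluster algebras}, Algebra Number Theory \textbf{18} (2024), 2179--2246.
\bibitem{Nak} T. Nakanishi, \emph{Structure of seeds in generalized cluster algebras}, Pacific J. Math. \textbf{277} (2015), 201--218.
\bibitem{Pla} P.-G. Plamondon, \emph{Generic bases for cluster algebras from the cluster category}, Int. Math. Res. Not. (2013), no. 10, 2368--2420.
\bibitem{Sp} N. Spaltenstein, \emph{The fixed point set of a unipotent transformation on the flag manifold}, Indag. Math. \textbf{38} (1976), 452--456.
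\end{thebibliography}
\end{document}
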